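\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{thmA}{Theorem~\ref{main:weak}}
\newtheorem*{thmB}{Theorem~\ref{main:clus}}
\newtheorem*{thmC}{Theorem~\ref{main:cyc}}
\DeclareMathOperator{\dist}{dist}

\newcommand\mainweak{A subgraph-closed class of planar graphs is weak diameter $2$-partitionable if and only if, for some $t$, it contains no $t$-board.}
\newcommand\mainclus{A finite set $\mathcal F$ of $2$-connected graphs is an obstruction set of clustered $2$-partitionable planar graphs if and only if, for some $t$, the graph $K_{2,t}$, every $t$-comb, and every $t$-board have a subgraph in $\mathcal F$.}
\newcommand\maincyc{The inclusion-wise minimal sets of cycles that are obstruction sets of clustered $2$-partitionable planar graphs are the set of all odd cycles and the sets $\{C_4,C_k\}$ with $k\geq3$ and $k\neq4$.}

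\begin{document}

\title{A converse of the Hex lemma and obstruction sets for clustered $2$-coloring planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a graph has {\it clustering} $c$ if each monochromatic component has at most $c$ vertices, and {\it weak diameter} $c$ if any two vertices of a monochromatic component are at distance at most $c$ in the graph.
By the Hex lemma, two colors cannot bound either parameter on large triangulated boards.

We prove that for weak diameter this is the only obstruction: a subgraph-closed class of planar graphs has $2$-colorings of bounded weak diameter if and only if it does not contain arbitrarily large boards.
This answers a question of Dvo\v r\'ak and Norin.
For clustering there are two further kinds of obstruction, and we characterize the finite sets of $2$-connected graphs whose exclusion makes planar graphs $2$-colorable with bounded clustering.
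The minimal sets of cycles with this property are the set of all odd cycles and the pairs $\{C_4,C_k\}$ with $k\neq4$.
The proofs rest on a structure theorem: every planar graph can be reduced to bounded treewidth by cutting along geodesics that are pairwise far apart.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges, and $C_k$ is the cycle with $k$ vertices.
Colorings need not be proper.
A {\it monochromatic component} is a component of the subgraph induced by one color class, and its {\it weak diameter} is the largest distance between two of its vertices, measured in the whole graph.
A class is {\it clustered $q$-partitionable} if its graphs have $q$-colorings whose monochromatic components have bounded order.
It is {\it weak diameter $q$-partitionable} if they have $q$-colorings whose monochromatic components have bounded weak diameter.
A set $\mathcal F$ of graphs is an {\it obstruction set} of clustered $q$-partitionable planar graphs if the planar graphs with no subgraph in $\mathcal F$ form a clustered $q$-partitionable class.

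Choi, Liu, and Oum~\cite{CLO} determined which cycles must be excluded from planar graphs in order to bound the maximum degree of the color classes.
For two colors, their answer is the following.

\begin{thm}[Choi, Liu, and Oum~\cite{CLO}]\label{thm:CLO}
Let $S$ be a set of cycles.
The planar graphs with no subgraph in $S$ can be partitioned into two induced subgraphs of bounded maximum degree if and only if $S$ contains $C_4$ or all odd cycles.
\end{thm}

We study the stronger requirement of bounded clustering, and we allow excluded subgraphs other than cycles.
With at least three colors the situation is understood.
Four colors always suffice by the Four Color Theorem, while three do not~\cite{ADOV,KMRV}.
Esperet and Joret~\cite{EJ} proved that three colors suffice for planar graphs of bounded maximum degree, and Dvo\v r\'ak found the natural extension of their result.

\begin{thm}[Dvo\v r\'ak~\cite{Dv}]\label{thm:Dv}
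Let $P''_t$ consist of a $t$-vertex path and two more vertices adjacent to all of its vertices.
For every $t$, the planar graphs with no $P''_t$ subgraph are clustered $3$-partitionable.
\end{thm}

With two colors a topological obstacle appears.
By the Hex lemma~\cite{Gale}, every $2$-coloring of a triangulated grid has a monochromatic path between opposite sides, although the grid has maximum degree $6$.
On the positive side, Dvo\v r\'ak and Norin proved that planar graphs of girth at least $5$ are clustered $2$-partitionable~\cite{DN1}, and that triangle-free planar graphs are weak diameter $2$-partitionable~\cite{DN2}.
Both proofs use that these graphs have at most about twice as many edges as vertices.
Dvo\v r\'ak and Norin~\cite{DN2} asked whether much less is enough: are two colors sufficient for bounded weak diameter if there is no separating triangle and every vertex is close to a face of length at least $4$?
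Such graphs can be almost as dense as triangulations.

We identify all obstacles to using two colors.
A {\it geodesic} is a shortest path between its ends.
A graph drawn on the sphere is a {\it $t$-board} if it has a geodesic $P=p_{-t}\ldots p_t$, forming part of the boundary walk of a face $O$, such that
\begin{itemize}
\item every edge of $P$ has a triangular face on the side opposite to $O$, and
\item every other edge with an end at distance less than $t$ from $p_0$ has triangular faces on both sides.
\end{itemize}
For example, a large triangulated grid is a $t$-board, with $P$ running along one side.
A {\it $t$-comb} consists of a path on $t$ vertices and one or two more vertices, its {\it roots}, such that each vertex of the path is adjacent to exactly one root.
We prove three theorems.

\begin{thmA}\mainweak\end{thmA}
\begin{thmB}\mainclus\end{thmB}
\begin{thmC}\maincyc\end{thmC}

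Theorem~\ref{main:weak} answers the question of Dvo\v r\'ak and Norin affirmatively; see Corollary~\ref{cor:DN}.
It also characterizes the clustered $2$-partitionable subgraph-closed classes of planar graphs of bounded maximum degree, because the two notions coincide for such classes.
Theorem~\ref{main:cyc} shows that excluding $4$-cycles does not bound the clustering, but that excluding any one further length does.

Theorem~\ref{main:cyc} completes Table~\ref{tab}.
The clustered entry for $q=3$ follows from Theorem~\ref{thm:Dv}, since $P''_k$ contains $C_k$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c||c|c}
$q$ & bounded maximum degree~\cite{CLO} & bounded clustering\\ \hline\hline
$\geq4$ & $\emptyset$ & $\emptyset$\\ \hline
$3$ & $\emptyset$ & $\{C_k\}$ for each $k$\\ \hline
$2$ & all odd cycles; $\{C_4\}$ & all odd cycles; $\{C_4,C_k\}$ for each $k\neq4$\\ \hline
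$1$ & none & none
\end{tabular}
\end{center}
\caption{Minimal sets of excluded cycles for $q$-coloring planar graphs}\label{tab}
\end{table}

The proofs use no discharging.
We first show that every planar graph can be cut along pairwise distant geodesics so that what remains has bounded treewidth (Lemma~\ref{lem:geo}).
If there is no large board, we can precolor some vertices near each geodesic so that no monochromatic path crosses it or follows it for long (Lemmas~\ref{lem:wall} and~\ref{lem:barrier}).
It then remains to extend a precoloring in a graph of bounded treewidth.

Several ingredients have precedents.
Splitting a disk by three geodesics found with Sperner's lemma is the method of Pilipczuk and Siebertz~\cite{PS} and Dujmovi\'c et al.~\cite{DJMMUW}; the new point in Lemma~\ref{lem:geo} is that the geodesics are kept far apart.
Lemma~\ref{lem:ext} is a precolored variant of the bounded treewidth arguments of Alon et al.~\cite{ADOV} and Liu and Wood~\cite{LW1,LW2}.
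Constructions based on $K_{2,t}$ and on special combs appear in~\cite{CLO,DN2,NSSW}.
Del\'epine et al.~\cite{DGMMS} characterized the planar graphs with four terminals on which Hex cannot end in a draw.
Their problem is related to Lemma~\ref{lem:wall}, where we also need to control the location and the size of the separator.

The three theorems are proved in Sections~\ref{sec:weak}, \ref{sec:clus}, and~\ref{sec:cyc}.
We make no attempt to optimize constants.
The following questions are left open.

\begin{problem}
Does Theorem~\ref{main:weak} hold on every surface? Does it hold for coloring from lists of size $2$?
\end{problem}

\begin{problem}
Which sets of excluded cycles allow planar graphs to be partitioned into one independent set, or two, and a graph with components of bounded order?
\end{problem}

A graph drawn on the sphere is {\it $t$-board-free} if none of its subgraphs, with the inherited drawing, is a $t$-board.
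For a connected drawn graph $G$ with at least three vertices, we fix a simple triangulation $G^+$ obtained from $G$ by adding edges.
Distances are measured in $G$ unless we say otherwise.
If $p$ is an inner vertex of a path $P$, then the two edges of $P$ at $p$ divide the other edges at $p$ into two {\it sides}.
{\it Cutting along $P$} replaces every inner vertex by one copy for each side, so that $P$ becomes two paths with the same ends and every other edge is attached to the copy on its side.

\section{Weak diameter $2$-partitions}\label{sec:weak}

This section is devoted to the first main result.

\begin{thm}\label{main:weak}\mainweak\end{thm}

Necessity comes from the following form of the Hex lemma.

\begin{lem}\label{lem:hex}
Let $t\geq2c+2$.
In every $2$-coloring of a $t$-board, some monochromatic component has weak diameter greater than $c$ and contains a vertex $p_i$ with $|i|\leq c+1$.
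\end{lem}
\begin{proof}
Suppose not.
Consider the monochromatic components of weak diameter at most $c$ whose first and last vertices $p_i,p_j$ on $P$ satisfy $i\leq0\leq j$.
The component of $p_0$ is one of them; choose one, $K$, with $j-i$ maximum.
Since $P$ is a geodesic, $j-i\leq c$.
Hence all vertices of $K$ are within distance $2c<t$ of $p_0$.

Every triangle has zero or two edges with exactly one end in $K$.
Start at $p_{i-1}p_i$ and pass from one triangular face to the next across such edges.
This ends at another edge of $P$.
The ends outside $K$ of consecutive edges are equal or adjacent, and all have the color opposite to that of $K$.
So the monochromatic component $K'$ of $p_{i-1}$ contains a vertex $p_a$ with $i<a\leq j+1$.

If $a<j$, then $p_{i-1},p_i,p_a,p_j$ occur in this order on the face $O$, and $K'$ and $K$ cannot be disjoint.
Thus $a=j+1$.
As $|i-1|\leq c+1$, the weak diameter of $K'$ is at most $c$, which contradicts the choice of $K$.
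\end{proof}

Lemma~\ref{lem:hex} and the next theorem together give Theorem~\ref{main:weak}.

\begin{thm}\label{thm:weak}
For every $t$ there is $c$ such that every $t$-board-free graph drawn on the sphere has a $2$-coloring with weak diameter at most $c$.
\end{thm}

Components can be colored separately.
Throughout the next subsection, $G$ is a connected graph with at least three vertices, drawn on the sphere.

\subsection{Structural lemmas}

\begin{lem}\label{lem:geo}
For every $r\geq1$ there is $w_0$, depending only on $r$, such that $G$ has a set $\mathcal P$ of geodesics with the following properties.
\begin{enumerate}[(i)]
\item Distinct paths of $\mathcal P$ are at distance greater than $r$.
\item Each $P\in\mathcal P$ is contained in a cycle $\Gamma_P$ of $G^+$ such that every $p\in V(P)$ is at distance greater than $\min\{r,\delta(p)\}$ from $V(\Gamma_P)\setminus V(P)$. Here $\delta(p)$ is the distance from $p$ to the nearer end of $P$.
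\item Cutting $G$ along all paths of $\mathcal P$ gives a graph $S$ of treewidth at most $w_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an outer face of $G^+$.
We build a rooted tree whose nodes are cycles of $G^+$.
The root is the outer triangle, and the leaves are the boundaries of the inner faces.
Every other node $C$, including the root if it is not a leaf, has two, three, or four children, whose disks subdivide the disk of $C$.
When we create the children of $C$, we may add to $\mathcal P$ some paths from the interior of $C$.

A vertex $v$ of a node $C$ is a {\it corner} of $C$ unless it is an inner vertex of a path of $\mathcal P$ that contains both edges of $C$ at $v$.
Let $m=3(5r+6)(9r+4)$.
We maintain that each node has at most $3m$ corners.

\medskip\noindent{\it Splitting a node.}
Let $C$ be a node that does not bound an inner face, and let $U$ be the set of vertices in its interior.
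Divide $C$ into three disjoint nonempty paths $A_1,A_2,A_3$, each with at most $m$ corners.
For each $v\in U$, choose a neighbor in $G$ that is closer to $C$.
Following these choices from $v$ gives a geodesic to $C$.
Label $v$ with $i$ if this geodesic ends in $A_i$, and label the vertices of $A_i$ with $i$.
By Sperner's lemma, there is a face $v_1v_2v_3$ inside $C$ in which $v_i$ has label $i$.
Let $Q_i$ be the geodesic from $v_i$, and let $a_i\in V(A_i)$ be its other end; if $v_i$ is on $C$, then $Q_i$ is the single vertex $a_i=v_i$.
The paths $Q_1,Q_2,Q_3$ are disjoint.

Suppose that $v_1,v_2,v_3$ all lie on $C$.
Take as children the boundaries of the inner faces of the union of $C$ and the triangle $v_1v_2v_3$.
Each child other than this triangle consists of an edge $v_iv_j$ and a subpath of $C$ with vertices in $A_i\cup A_j$.
So it has at most $2m+2$ corners.

Now assume that $v_1\in U$.
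Put $T_1=Q'_1=Q_1$, and define $T_i$ and $Q'_i$ for $i=2,3$ in turn.
If $v_i$ is on $C$, add the edge $v_1v_i$ to $T_{i-1}$ and let $Q'_i$ be empty.
Otherwise, follow $Q_i$ from $a_i$ to the first vertex $b_i\in U$ that is joined to $T_{i-1}$ by a path of length at most $r$ in $G^+[U]$.
Such a vertex exists because $v_i$ is adjacent to $v_1$ in $G^+$.
Add to $T_{i-1}$ the part of $Q_i$ from $a_i$ to $b_i$ and a shortest such connecting path.
Let $Q'_i$ be the part of $Q_i$ strictly before $b_i$.

By the choice of $b_i$, each $T_i$ is a tree.
The vertices $a_1,a_2,a_3$ are leaves of $T_3$, and all its other vertices are in $U$.
The smallest subtree $T$ containing $a_1,a_2,a_3$ is therefore a subdivided claw.
Take as children of $C$ the boundaries of the three inner faces of $C\cup T$.
Each consists of the $a_i,a_j$-path of $T$ and a subpath of $C$ with vertices in $A_i\cup A_j$.

\medskip\noindent{\it The new geodesics.}
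Let $P_i$ be the subpath of $T\cap Q'_i$, possibly empty, formed by the vertices at distance greater than $r$ from $C$.
A path of $G$ of length at most $r$ that starts in $P_i$ stays in $U$.
By the choice of $b_2$ and $b_3$, the paths $P_1,P_2,P_3$ are therefore pairwise at distance greater than $r$.

Let $N$ consist of the center of the claw and the vertices of $T$ outside $P_1\cup P_2\cup P_3$.
Each $Q_i$ has at most $r+1$ vertices within distance $r$ of $C$, and each connecting path has at most $r+1$ vertices.
So $3\leq|N|\leq5r+6$.
Direct each $P_i$, and delete from it every vertex within distance $r$ of $N$, together with the next $r$ vertices.
Add the remaining pieces to $\mathcal P$.

Since $P_i$ is a geodesic, each vertex of $N$ causes at most $3r+1$ deletions from $P_i$.
Hence at most $m/3$ vertices of $T$ lie outside the new paths, and there are at most $m/3$ new paths.
All but at most $m$ vertices of $T$ are thus inner vertices of new paths.
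These inner vertices have degree $2$ in $C\cup T$, so they are not corners of any child.
Each child has at most $2m+m$ corners, as required.

Two pieces of the same $P_i$ have more than $r$ deleted vertices between them.
So the new paths are pairwise at distance greater than $r$.
They are also at distance greater than $r$ from $C$.
Given two distinct nodes, one of them has no vertex of a path added at the other in its interior: take the descendant if they are comparable, and either one otherwise.
This proves (i).

A piece $P$ of $P_i$ avoids the center of the claw, so it is contained in a child $\Gamma_P$.
It is at distance greater than $r$ from $C$, from $N$, and from $P_j$ for $j\neq i$.
Each $p\in V(P)$ is at distance greater than $\delta(p)$ from the rest of the geodesic $P_i$.
This proves (ii).

\medskip\noindent{\it Treewidth.}
Associate with each vertex $x$ of $S$ the inner faces of $G^+$ incident with it; for a copy of a vertex, take only the faces on its side.
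Put $x$ into the bags of the smallest subtree that contains the corresponding leaves.
Adjacent vertices of $S$ share a face, so this is a tree-decomposition of $S$.
Leaf bags have three vertices.

If $x$ is in the bag of any other node, then for some child $C'$ of that node, $x$ has a face inside $C'$ and a face outside $C'$.
Then $x$ is a corner of $C'$ or a copy of one.
So every bag has at most $2\cdot4\cdot3m$ vertices.
\end{proof}

The next lemma is needed only for the bounds on clustering.

\begin{lem}\label{lem:comb}
Suppose that $G$ contains no $t$-comb, and let $B\subseteq V(G)$.
If every vertex of a path is in $B$ or has a neighbor in $B$, then the path has fewer than $t\bigl(|B|+2\binom{|B|}{3}+1\bigr)$ vertices.
\end{lem}
\begin{proof}
Otherwise, take $|B|+2\binom{|B|}{3}+1$ disjoint subpaths with $t$ vertices each.
At most $|B|$ of them meet $B$.
Since $G$ has no $K_{3,3}$ minor, at most $2\binom{|B|}{3}$ of the others have three or more neighbors in $B$.
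A remaining subpath and its neighbors in $B$ contain a $t$-comb.
\end{proof}

From now on, put $n=t+4$.
Let $\Gamma$ be a cycle of $G^+$, let $D$ be one of the two closed disks that it bounds, and let $G_D$ be the subgraph of $G$ drawn in $D$.
Suppose that $P=p_{-n}\ldots p_n$ is a geodesic of $G$ contained in $\Gamma$, and that every vertex of $\Gamma$ within distance $t+2$ of $p_0$ lies on $P$.
For $X\subseteq V(G_D)$, an {\it $X$-wall} is a $p_{-n},p_n$-path in $G_D-X$ each of whose vertices lies on $P$ or is adjacent in $G_D$ to a vertex of $X$.

\begin{lem}\label{lem:wall}
If $G$ is $t$-board-free, then there is a set $X\subseteq V(G_D)$, all of whose vertices are within distance $t+1$ of $p_0$, that has no $X$-wall.
If $G$ also contains no $t$-comb, then $X$ can be chosen with $|X|\leq\kappa$, where $\kappa$ depends only on $t$.
\end{lem}
\begin{proof}
The interior of a triangle of $G_D$ is its side contained in $D$.
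Obtain $G_1$ from $G_D$ by deleting all vertices in the interiors of triangles.
A {\it region} is a face of $G_1\cup\Gamma$ contained in $D$, and it is {\it good} if it is bounded by a triangle of $G_1$.
The interior of every triangle of $G_1$ is a good region.
A shortest $X$-wall is induced in $G_D$, so it cannot enter and leave the interior of a triangle.
Hence it lies in $G_1$.

Since $G_1$ is not a $t$-board, it has a path $v_0\ldots v_k$ with $v_0=p_0$ and $k<t$ such that $v_k$ is incident with a region that is not good.
Draw a curve $\gamma$ from the midpoint of $p_0p_1$ into the interior of $D$ as follows.
Turn around $v_0$ until reaching a region incident with $v_0v_1$, then turn around $v_1$, and so on, finally turning around $v_k$.
Stop on first entering a region $f$ that is not good.
Let $J$ consist of $p_0,p_1$ and the ends of the edges crossed by $\gamma$, and let $J^*$ consist of $J$ and its neighbors in $G_1$.
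All vertices of $J^*$ are within distance $t+1$ of $p_0$.

Let $\Gamma'$ be the $p_{-n},p_n$-path of $\Gamma$ other than $P$.
If $X\subseteq J^*$, then an $X$-wall $W$ meets $\Gamma'$ only in its ends.
Let $F(W)$ be the open disk in $D$ bounded by $W\cup\Gamma'$.
We consider pairs $(X,W)$ such that
\begin{itemize}
\item $X\subseteq J^*$, and every component of $G_1[X]$ meets $P$;
\item $W$ is an induced $X$-wall in $G_1$, with $f\subseteq F(W)$ and $X\cap F(W)=\emptyset$.
\end{itemize}
We start with $(\emptyset,P)$.
In each round we choose $z\in V(W)\cap J^*$ and put $X'=X\cup\{z\}$.
If there is no $X'$-wall, we stop.
Otherwise we find $W'$ such that $(X',W')$ is again such a pair.
As $X$ grows in each round, the process stops and gives the required set.

\medskip\noindent{\it Choosing $z$.}
An {\it arch} is a path $wxw'$ of $G_1$ with $w,w'\in V(W)$ and $x\in F(W)$.
Its {\it base} is the $w,w'$-subpath of $W$, and its {\it pocket} is the open disk in $F(W)$ bounded by the arch and its base.
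We choose $z$ so that it is not an end of any arch whose pocket contains $f$.

The curve $\gamma$ enters $F(W)$ for the last time through an edge $e$ of $W$, and both ends of $e$ are in $J$.
If no pocket contains $f$, let $z$ be an end of $e$.
Otherwise, take an arch $wxw'$ whose pocket contains $f$ and is minimal with this property.
Its base has at least two edges, since $f$ is not good.
If $e$ is in the base, let $z$ be an end of $e$ other than $w$ and $w'$.
If not, then $\gamma$ crosses $wx$ or $w'x$ after leaving $e$.
So one of $w,w'$ is in $J$, and we let $z$ be its neighbor in the base.

In both cases $z\in J^*$ is an inner vertex of the base.
It is not adjacent to $x$, as otherwise the pocket would split into two smaller pockets, one containing $f$.
Therefore every arch with end $z$ has its middle vertex in the pocket of $wxw'$, and has a strictly smaller pocket.
By minimality, this smaller pocket does not contain $f$.

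\medskip\noindent{\it Finding $W'$.}
Let $W^-$ and $W^+$ be the components of $W-z$ containing $p_{-n}$ and $p_n$.
The vertex $z$ lies on $P$ or has a neighbor in $X$, so every component of $G_1[X']$ meets $P$.
Take a shortest path in $G_1[X']$ from $P$ to $z$, and extend it by an arc through $F(W)$ to an inner point of $\Gamma'$.
The resulting curve meets $W$ only in $z$, and separates $W^-$ from $W^+$ in $D$.

Suppose that there is an $X'$-wall, and take one in $G_1$.
It has a subpath from $W^-$ to $W^+$ that is internally disjoint from $W$.
This subpath crosses the curve and avoids $X'$, so its interior lies in $F(W)$.
It has an inner vertex because $W$ is induced.
No vertex in $F(W)$ lies on $P$ or has a neighbor in $X$, so all its inner vertices are adjacent to $z$.

We may thus take a shortest path $x_1\ldots x_s$ of neighbors of $z$ in $F(W)$ such that $x_1$ has a neighbor in $W^-$ and $x_s$ has a neighbor in $W^+$.
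Let $w^-$ be the first neighbor of $x_1$ on $W$, and let $w^+$ be the last neighbor of $x_s$ on $W$.
Obtain $W'$ by replacing the $w^-,w^+$-subpath of $W$ with $w^-x_1\ldots x_sw^+$.
By the minimality of $s$, the path $W'$ is an induced $X'$-wall.

The regions in $F(W)$ but not in $F(W')$ are the interiors of the triangles $zx_ix_{i+1}$ and the regions in the pockets of $w^-x_1z$ and $zx_sw^+$.
None of these is $f$.
Hence $(X',W')$ has the required properties.

\medskip\noindent{\it The size of $X$.}
Suppose that $G$ contains no $t$-comb.
Then $\gamma$ passes fewer than $t$ good regions while turning around any one vertex, so $|J|\leq2t^2+2$.
Also $s<t$ in every round.
Call $z$ the parent of $x_1,\ldots,x_s$.
Every chosen vertex lies on $P$ or has a parent that was chosen earlier.
So the chosen vertices form a forest in $G[J^*]$ with at most $2n+1$ roots, in which each vertex has fewer than $t$ children.
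By Lemma~\ref{lem:comb} with $B=J$, the height of this forest is bounded in terms of $t$.
Hence so is its order.
\end{proof}

We now combine Lemmas~\ref{lem:geo} and~\ref{lem:wall}.
We use the theorem of Robertson and Seymour~\cite{RS} that a planar graph of radius $d$ has treewidth at most $3d+1$.

\begin{lem}\label{lem:barrier}
For every $t$ there are $w,\lambda,\mu$ with the following property.
If $G$ is $t$-board-free, then some set $R\subseteq V(G)$ can be colored with $1$ and $2$ so that the graph $H$, obtained from $G$ by deleting the edges between differently colored vertices of $R$, satisfies the following.
\begin{enumerate}[(a)]
\item $H$ has treewidth at most $w$.
\item Any two vertices in a component of $H[R]$ are at distance at most $\lambda$ in $G$.
\item If $G$ contains no $t$-comb, then there is $M\subseteq R$ such that every vertex of $R\setminus M$ is joined to $M$ by an edge of $G$ that is not in $H$, and every vertex of $G$ has at most $\mu$ vertices of $M$ within distance $\lambda+3$.
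\end{enumerate}
\end{lem}
\begin{proof}
Put $\lambda=12n$, and apply Lemma~\ref{lem:geo} with $r=26n$.
Consider $P=p_0\ldots p_N\in\mathcal P$, and let $D_1,D_2$ be the closed disks bounded by $\Gamma_P$.
By (ii), every edge outside $P$ at an inner vertex of $P$ has its other end in the interior of $D_1$ or of $D_2$.
We say that it is on side $1$ or side $2$ accordingly.

Divide the inner vertices of $P$ into consecutive {\it blocks} of $2n+1$ vertices, the last block possibly being shorter.
Give the blocks the types $1$ and $2$ alternately.
For a full block of type $i$, property (ii) lets us apply Lemma~\ref{lem:wall} to the block and the disk $D_i$; let $X$ be the resulting set.
For a short block, let $X=\emptyset$.
For each block of type $i$, put $j=3-i$ and color vertices by two rules.
\begin{enumerate}[(C1)]
\item The vertices of the block outside $X$ get color $i$, and their neighbors in the interior of $D_j$ get color $j$.
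\item The vertices of $X$ get color $j$, and the vertices outside $X$ that are joined to $X$ by an edge in $D_i$ get color $i$.
\end{enumerate}

These rules do not conflict.
A vertex colored by (C2) is within distance $t+2<n$ of the middle of its block, and lies in that block or in the interior of $D_i$.
So it is not colored on behalf of another block, and (C1) for its own block can only repeat its color.
A vertex outside $P$ that is colored by (C1) always gets the index of the disk containing it.
By (i), vertices colored on behalf of different paths are distinct and nonadjacent.
Let $R$ be the set of colored vertices, and let $M$ be the union of all blocks and all sets $X$.

\medskip\noindent{\it Proof of (a).}
Obtain $H_0$ from $H$ by deleting $X\setminus V(P)$ for every block of every $P\in\mathcal P$.
In $H_0$, an inner vertex of $P$ with color $k$ has all its edges outside $P$ on side $k$.
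Every edge of $H_0$ between inner vertices of $P$ is monochromatic.
Mapping each inner vertex to its copy on the side given by its color therefore embeds $H_0$ in the graph $S$ of Lemma~\ref{lem:geo}.

Take a tree-decomposition of $S$ of width at most $w_0$.
Whenever a bag contains a copy of a vertex of a block, add the copies of the entire block on the same side.
These copies form a path in $S$, so we still have a tree-decomposition, and the size of each bag is multiplied by at most $2n+1$.
This gives a tree-decomposition of $H_0$ in which each set $X\cap V(P)$ is contained in a bag.

By (C2), all neighbors in $H$ of vertices of $X\setminus V(P)$ are in $X$.
Since $X$ lies in a ball of radius $t+1$, the graph $G[X]$ has a tree-decomposition of width at most $3t+4$.
Add $X\cap V(P)$ to all its bags, and attach it to a bag of $H_0$ containing $X\cap V(P)$.
Doing this for every block proves (a).

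\medskip\noindent{\it Proof of (b).}
Let $K$ be a component of $H[R]$.
It has a single color $i$ and belongs to a single path $P=p_0\ldots p_N$.
Define the {\it position} of a vertex to be its distance from $p_0$.
Positions of adjacent vertices differ by at most one, and the positions in $K$ lie between $0$ and $N$.

Consider a full block $p_{a-n}\ldots p_{a+n}$ of type $i$, with its set $X$.
Vertices colored on behalf of other blocks have positions at most $a-n$ or at least $a+n$.
So a vertex of $K$ with position strictly between these values lies outside $X$, and it is in the block or is joined to $X$ by an edge in $D_i$.
In the latter case its position differs from $a$ by at most $t+2=n-2$.
If $K$ contained both positions $a-n+1$ and $a+n-1$, it would therefore contain a path from $p_{a-n+1}$ to $p_{a+n-1}$ that extends to an $X$-wall.
This contradicts the choice of $X$.

Every subinterval of $[0,N]$ of length $4(2n+1)$ contains the positions of two consecutive full blocks, one of which has type $i$.
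Hence positions in $K$ differ by less than $8n+4$.
Each vertex of $K$ is within distance $n-2$ of a vertex of $P$, whose position differs from its own by at most $n-2$.
So any two vertices of $K$ are at distance at most $8n+4+4(n-2)\leq\lambda$.

\medskip\noindent{\it Proof of (c).}
The first assertion is immediate from (C1) and (C2).
Every vertex of $M$ is within distance $t+1$ of its path, and $2(\lambda+3+t+1)=r$.
So the vertices of $M$ within distance $\lambda+3$ of a given vertex belong to a single path.
Their positions differ by at most $2(\lambda+3)$, so they come from a bounded number of blocks.
By Lemma~\ref{lem:wall}, each block contributes at most $2n+1+\kappa$ vertices.
\end{proof}

\subsection{Coloring}

Graphs of bounded treewidth have asymptotic dimension at most $1$.
We need the following special case.

\begin{thm}[Bonamy et al.~\cite{BBEGLPS}]\label{thm:asdim}
For every $w$ there is $d$ such that every graph of treewidth at most $w$ has a vertex partition $V_1,V_2$ with the following property.
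If $v_1,\ldots,v_k$ lie in the same part and consecutive ones are at distance at most $2$, then $v_1$ and $v_k$ are at distance at most $d$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take $R$ and $H$ from Lemma~\ref{lem:barrier}.
Obtain $H'$ from $H$ by contracting each component of $H[R]$ to a vertex.
Then $H'$ has treewidth at most $w$, and the contracted vertices form an independent set.
Apply Theorem~\ref{thm:asdim} to $H'$.
Keep the colors on $R$, and give color $i$ to the vertices of $V(G)\setminus R$ in $V_i$.

A monochromatic component of $G$ is connected in $H$.
Along a path in its image in $H'$, successive uncontracted vertices are at distance at most $2$ and lie in the same part.
So any two vertices of the image are at distance at most $d+2$ in $H'$.
By (b), the component has weak diameter at most $(d+3)(\lambda+1)$ in $G$.
\end{proof}

We can now answer the question from~\cite{DN2}.

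\begin{cor}\label{cor:DN}
For every $s$, the plane graphs that have no separating triangle, and in which every vertex is within distance $s$ of a face of length at least $4$, are weak diameter $2$-partitionable.
\end{cor}
\begin{proof}
Let $G$ be such a graph, and put $t=8s+3$.
By Theorem~\ref{thm:weak}, it suffices to show that $G$ is $t$-board-free.
Suppose that a subgraph $H$ is a $t$-board with geodesic $P$.
We may assume that $H$ is connected, and we measure distances in $H$.

Color each vertex by the parity of its distance from $p_{-t}$.
By Lemma~\ref{lem:hex}, some monochromatic component $K$ has weak diameter greater than $4s$ and contains a vertex $p_i$ with $|i|\leq4s+1$.
All vertices of $K$ have the same distance from $p_{-t}$.
So those within distance $s$ of $P$ are within distance $2s$ of $p_i$.
It follows that $K$ has a vertex at distance greater than $s$ from $P$.
The first such vertex $v$ on a path in $K$ from $p_i$ is within distance $6s+2$ of $p_0$.

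Every vertex within distance $s$ of $v$ is outside $P$ and at distance less than $t$ from $p_0$.
Hence it is incident only with triangular faces of $H$.
These are also faces of $G$, since $G$ has no separating triangle.
Thus $v$ is not within distance $s$ in $G$ of any face of length at least $4$, a contradiction.
\end{proof}

\section{Clustered $2$-partitions}\label{sec:clus}

We turn to the second main result.

\begin{thm}\label{main:clus}\mainclus\end{thm}

As before, we begin with necessity.

\begin{lem}\label{lem:nec}
Let $\mathcal F$ be a finite set of $2$-connected graphs such that every planar graph with no subgraph in $\mathcal F$ has a $2$-coloring with clustering $c$.
If $t=(2c+1)(c+1)$, then $K_{2,t}$, every $t$-comb, and every $t$-board have a subgraph in $\mathcal F$.
\end{lem}
\begin{proof}
For boards this follows from Lemma~\ref{lem:hex}.
Let $h$ be an odd integer, at least $3$ and larger than the order of every member of $\mathcal F$.

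In a $2$-coloring of $K_{2,t}$ with clustering $c$, the two vertices of degree $t$ have the same color, since otherwise their components would cover all vertices.
Take $c$ cycles of length $h$ sharing exactly one vertex $z$.
In each cycle, keep one edge at $z$ and replace every other edge by a copy of $K_{2,t}$, attached at its vertices of degree $t$.
In a $2$-coloring of this planar graph with clustering $c$, the vertex $z$ would have $c$ neighbors of its own color, which is impossible.
So the graph contains a member of $\mathcal F$.
Any two edges of this member lie on a common cycle of length less than $h$, so it lies in a single copy of $K_{2,t}$.

Now consider a $2$-coloring of a $t$-comb with clustering $c$ in which all roots have color $1$.
At most $2c-2$ vertices of the path have color $1$, and the rest form at most $2c-1$ subpaths with at most $c$ vertices each.
This accounts for fewer than $t$ vertices, a contradiction.
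Hence a comb with one root has no such coloring, and so contains a member of $\mathcal F$.
In a comb with two roots, the roots must get different colors.
The comb can be drawn with both roots on one face.
Replacing every edge of $C_h$ by a copy of it, attached at the roots, gives a planar graph with no $2$-coloring with clustering $c$.
As above, a member of $\mathcal F$ lies in a single copy.
\end{proof}

Theorem~\ref{main:clus} follows from Lemma~\ref{lem:nec} and the next theorem.

\begin{thm}\label{thm:clus}
For every $t$ there is $c$ such that every $t$-board-free graph drawn on the sphere that contains no $K_{2,t}$ and no $t$-comb has a $2$-coloring with clustering $c$.
\end{thm}

\subsection{Structural lemmas}

Let $H$ be a graph in which a set $R$ of vertices is precolored with $1$ and $2$.
For $B\subseteq V(H)$ and $v\notin B$, the {\it $B$-load} of $v$ is the number of its neighbors in $B$, plus one if $v\in R$.
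If $B$ is colored, then a vertex of $B$-load at most $1$ can be colored differently from all its neighbors in $B$ while respecting the precoloring.

\begin{lem}\label{lem:ext}
For every $w$ and every nondecreasing function $g$ there is $c$ with the following property.
Suppose that $H$ has treewidth at most $w$ and that, for every $B\subseteq V(H)$,
\begin{enumerate}[(1)]
\item at most $g(|B|)$ vertices have $B$-load at least $2$, and
\item every path in $H-B$ whose vertices all have positive $B$-load has at most $g(|B|)$ vertices.
\end{enumerate}
Then the precoloring extends to a $2$-coloring of $H$ with clustering $c$.
\end{lem}
\begin{proof}
We first make two observations.
If $z$ has positive $B$-load, then each of its neighbors of positive $B$-load has $(B\cup\{z\})$-load at least $2$.
So the vertices of positive $B$-load induce a graph of maximum degree at most $g(|B|+1)$.
By (2), its components have order bounded in terms of $|B|$.

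Next, every $Y_0\subseteq V(H)$ is contained in a set $Y_1$ with $|Y_1|\leq2(w+1)|Y_0|$ such that each component of $H-Y_1$ has at most $2w+2$ neighbors.
This is standard.
In a rooted tree-decomposition, mark one node for each vertex of $Y_0$, close the marked set under least common ancestors, and let $Y_1$ be the union of the marked bags.
Each component of the rest of the tree is adjacent to at most two marked nodes.

We may assume that $H$ is connected, and we color it in steps that form a rooted tree.
A step receives a connected set $K$ of vertices not yet processed, its colored neighborhood $B$ with $|B|\leq2w+2$, and a set $A\subseteq B$ such that all vertices of $K$ have $A$-load at most $1$.
The first step has $K=V(H)$ and $A=B=\emptyset$.
Each step has a type $i\in\{1,2\}$, alternating with its depth.

In a step of type $i$, define the following sets.
\begin{itemize}
\item $U$ is the set of vertices of $K$ with $B$-load at least $2$.
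\item $Z$ is the union of those components of the graph induced by the vertices of $K$ with positive $B$-load that meet $U$.
\item $U'$ is the set of vertices of $K\setminus Z$ with $(B\cup Z)$-load at least $2$.
\end{itemize}
A vertex of $U'$ is not in $U$, so it has a neighbor in $Z$.
As it is not in $Z$, its $B$-load is zero.
In particular, it is not precolored.
All three sets have bounded size.
Apply the second observation to $B\cup Z\cup U'$ together with one vertex of $K$.
This gives a nonempty set $Y$ of bounded size, with $Z\cup U'\subseteq Y\subseteq K$, such that each component of $H[K\setminus Y]$ has at most $2w+2$ neighbors in $H$.

Color $Y$ in the following order, respecting the precoloring.
\begin{itemize}
\item Each vertex of $U$ avoids the colors of its neighbors in $A$.
\item Each vertex of $Z\setminus U$ avoids the colors of its neighbors in $B$.
\item Each vertex of $U'$ gets color $3-i$.
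\item Each other vertex of $Y$ avoids the colors of its neighbors in $B\cup Z$.
\end{itemize}
For each component $K'$ of $H[K\setminus Y]$, with neighborhood $B'$, create a child step with $A'=B'\cap(B\cup Z)$.
This is valid because $K'$ is disjoint from $U'$.

It remains to bound the monochromatic components.
The only vertices of $Y$ that can share a color with a neighbor in $B$ are those of $U$, and that neighbor must be in $B\setminus A$.
Hence every monochromatic edge between different steps joins the set $Y\setminus Z$ of a step to the set $U$ of one of its children.
By (1) applied to $B\cup Y$, each step has a bounded number of children with $U\neq\emptyset$.

In a step of type $i$, no edge between $Z$ and $Y\setminus Z$ has both ends colored $i$.
A path of color $i$ coming from the parent step enters $Y$ in $U\subseteq Z$, so it cannot continue to a child step.
Since the types alternate, the steps met by a monochromatic component form a subtree with at most three levels.
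This subtree has bounded degree, and each of its steps colors a bounded number of vertices.
\end{proof}

\subsection{Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:clus}]
We may assume that the graph $G$ is connected and has at least three vertices.
Take $R$, $H$, and $M$ from Lemma~\ref{lem:barrier}.
The edges of $G$ missing from $H$ have differently precolored ends.
So it suffices to verify (1) and (2) of Lemma~\ref{lem:ext} for $H$, with a function $g$ that depends only on $t$.
Fix $B\subseteq V(H)$.

For (1), let $B^+$ consist of $B$ and the vertices of $M$ within distance $2$ of $B$ in $G$.
By (c), $|B^+|\leq(\mu+1)|B|$.
Let $v\notin B^+$ have $B$-load at least $2$.
Then $v$ has a neighbor in $B$, and so $v\notin M$.
Either $v$ has two neighbors in $B$, or $v\in R$ and it is also joined to $M\cap B^+$ by an edge outside $H$.
In both cases it has two neighbors in $B^+$ in $G$.
As $G$ contains no $K_{2,t}$, at most $|B^+|+t\binom{|B^+|}{2}$ vertices have $B$-load at least $2$.

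For (2), let $Q$ be a path in $H-B$ whose vertices have positive $B$-load, and let $z\in V(Q)$.
Now let $B^+$ consist of $B$ and the vertices of $M$ within distance $\lambda+3$ of $B\cup\{z\}$ in $G$.
Then $|B^+|\leq|B|+\mu(|B|+1)$.
Every vertex of $Q$ outside $R$ has a neighbor in $B$.
Every maximal subpath of $Q$ in $R$ either is all of $Q$ or is adjacent to such a vertex.
By (b), each vertex of $Q$ in $R$ is therefore within distance $\lambda+2$ of $B\cup\{z\}$.
By (c), it is in $B^+$ or has a neighbor in $B^+$ in $G$.
Lemma~\ref{lem:comb} now bounds the order of $Q$ in terms of $t$ and $|B|$.
\end{proof}

\section{Cycle obstruction sets}\label{sec:cyc}

Finally, we specialize to cycles.

\begin{thm}\label{main:cyc}\maincyc\end{thm}

Let $Z_t$ be the comb with path $x_1\ldots x_t$ and roots $u,v$ in which $x_i$ is adjacent to $u$ if $i\equiv1,2\pmod4$, and to $v$ otherwise.

\begin{lem}\label{lem:cyc:nec}
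If a set $S$ of cycles is an obstruction set of clustered $2$-partitionable planar graphs, then $S$ contains all odd cycles, or it contains $C_4$ and another cycle.
\end{lem}
\begin{proof}
Bounded clustering bounds the maximum degree of the color classes.
By Theorem~\ref{thm:CLO}, it suffices to rule out $S=\{C_4\}$.
In $Z_t$, the vertices $x_i$ and $x_{i+2}$ are adjacent to different roots, so no two vertices have two common neighbors.
Thus $Z_t$ is a $t$-comb without a $4$-cycle for every $t$, and Theorem~\ref{main:clus} applies.
\end{proof}

Graphs without odd cycles are properly $2$-colorable.
So Lemma~\ref{lem:cyc:nec} and the next theorem yield Theorem~\ref{main:cyc}.

\begin{thm}
For every $k\geq3$ with $k\neq4$, the planar graphs with no $4$-cycle and no $k$-cycle are clustered $2$-partitionable.
\end{thm}
\begin{proof}
We check the condition of Theorem~\ref{main:clus} with $t=k+1$.
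The graph $K_{2,t}$ contains $C_4$.
In a $t$-board, the edge $p_0p_1$ lies on a triangular face $p_0p_1x$, and $x$ is not on the geodesic $P$.
The edge $p_0x$ therefore lies on two triangular faces, which together contain $C_4$.

In a $t$-comb without a $4$-cycle, vertices two apart on the path are adjacent to different roots.
After deleting the first or the last vertex of the path, we obtain $Z_k$.
It contains the following $k$-cycle:
\begin{itemize}
\item $ux_1\ldots x_{k-1}$ if $k\equiv2,3\pmod4$;
\item $ux_2\ldots x_k$ if $k\equiv1\pmod4$;
\item $ux_2x_3vx_kx_{k-1}\ldots x_5$ if $k\equiv0\pmod4$, in which case $k\geq8$.\qedhere
\end{itemize}
\end{proof}

\end{document}
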